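\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=32mm]{geometry}

\def\ten{\otimes}
\def\eps{\epsilon}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Cx{\mathbb{C}}
\def\bA{\mathbb{A}}
\def\bF{\mathbb{F}}
\def\bP{\mathbb{P}}
\def\cL{\mathcal{L}}
\def\cU{\mathcal{U}}
\def\cO{\mathcal{O}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fa{\mathfrak{a}}
\def\fu{\mathfrak{u}}
\def\HH{\mathrm{H}}
\def\Or{\mathrm{O}}
\def\GL{\mathrm{GL}}
\def\Alb{\mathrm{Alb}}
\def\pd{\partial}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}

\begin{document}
\title{A smooth projective surface with universal pro-$l$-unipotent fundamental group}
\author{Claude}
\date{Autonomous unpublished manuscript}
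\maketitle

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In \cite{Pr}, Pridham showed that the pro-$l$-unipotent fundamental group of a smooth proper variety over $\bar{\bF}_p$ has a quadratic presentation, as \cite{DGMS} had shown for compact K\"ahler manifolds. Singular varieties obey no such constraint: by \cite{Si} and \cite{KK}, every finitely presented group is the fundamental group of a singular complex projective variety. One would like to know how special the groups coming from smooth projective varieties really are. The non-abelian nilpotent examples of \cite{SV}, \cite{Ca} and \cite{CaT} have class two, and an affine surface with fundamental group virtually of class three appears in \cite{PR}.

The purpose of this paper is to show that, in odd characteristic, there is no restriction at all on their subgroups. For each odd prime $p$, we construct a single smooth projective surface $S/\bar{\bF}_p$ such that, for all $l\ne p$, the group $\pi_1(S)\ten\Q_l$ contains every inverse limit of a sequence of unipotent $\Q_l$-groups (Corollary \ref{universal}). In particular, it contains the $l$-adic Malcev completion of every finitely generated group. There is also a graded analogue of Higman's embedding theorem: every finitely presented positively graded Lie algebra over $\Q$ embeds, with its degrees doubled, in the graded Malcev Lie algebra of a smooth projective surface (Corollary \ref{higman}).

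Section \ref{lie} reduces both statements to Lie algebras defined by commutation relations. Section \ref{threefold} studies a smooth threefold $X$, a double cover of a Deligne--Lusztig variety from \cite{RTW}, whose special divisors meet according to the geometry of the symplectic space $\bF_q^6$. In Section \ref{structure}, a presentation is encoded in a configuration of these divisors, the generators being their meridians. We blow up some curves, contract the divisors, and take a hyperplane section missing their images. This follows the pattern of Toledo's construction \cite{To}, which uses a totally geodesic divisor in a locally symmetric variety. The main difficulty is to show that the unipotent completion imposes no further relations on the meridians. That is done by a flatness argument, whose input is a bound on the angles between spaces of relations.

\section{Graded Lie algebras}\label{lie}

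\subsection{Commutation algebras}

\begin{definition}
A commutation algebra is a graded Lie algebra $\h$ over $\Q$, generated by a finite-dimensional space $M\neq0$ in degree $1$, and defined by relations $[a,b]=0$ with $a,b\in M$. Finitely many of these relations always suffice.
\end{definition}

Take a unital associative $\Q$-algebra $\Lambda$, a finite-dimensional subspace $\Lambda_0\ni 1$, and $n\ge5$. Let $B$ be the graded associative algebra with generators $\<a\>$ of degree $1$, linear in $a\in\Lambda_0$, and relations $\<a\>\<b\>=\<a'\>\<b'\>$ whenever $ab=a'b'$ in $\Lambda$. Let $\h$ be the commutation algebra with generators $E_{st}(a)$, linear in $a\in\Lambda_0$, for $s\ne t$ in $\Z/n$, and relations
\begin{align*}
[E_{st}(a),E_{s't'}(b)]&=0 && t\ne s',\ s\ne t',\\
[E_{st}(a)+E_{st'}(a'),\,E_{tr}(b)-E_{t'r}(b')]&=0 && s,t,t',r\text{ distinct},\ ab=a'b'.
\end{align*}
Sending $E_{st}(a)$ to the matrix with $a$ in position $(s,t)$ and zeros elsewhere defines a homomorphism $\h\to\mathfrak{gl}_n(\Lambda)$. The next lemma adapts the argument of \cite{KM} for Steinberg groups.

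\begin{lemma}\label{steinberg}
The $E_{st}$ extend to linear maps $B_d\to\h_d$ for all $d\ge1$, with
\begin{align*}
[E_{st}(a),E_{tr}(b)]&=E_{sr}(ab)&& s,t,r\text{ distinct},\\
[E_{st}(a),E_{s't'}(b)]&=0&& t\ne s',\ s\ne t'.
\end{align*}
\begin{proof}
We use induction on the total degree $d$. The case $d=2$ is the presentation. For $d\ge3$, take a word $a_1\cdots a_d$ in the generators of $B$, and put
$$
c(j,t)=[E_{st}(a_1\cdots a_j),E_{tr}(a_{j+1}\cdots a_d)],\qquad 0<j<d,\quad t\ne s,r.
$$
By induction and the Jacobi identity, $c(j,t)=c(j',t')$ when $j\ne j'$ and $t\ne t'$. There are at least two values of $j$ and three of $t$, so all the $c(j,t)$ agree. Their common value respects a relation of $B$ in positions $i,i+1$, as we may take $j\ne i$. This defines $E_{sr}$ on $B_d$ and proves the first identity.

For the second, we may assume that $a=a'a''$, with both factors of positive degree. Choose $r\notin\{s,t,s',t'\}$. Then $E_{st}(a)=[E_{sr}(a'),E_{rt}(a'')]$, and both entries commute with $E_{s't'}(b)$ by induction.
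\end{proof}
\end{lemma}

\begin{lemma}\label{fp}
Every finitely presented positively graded Lie algebra $\fa$ over $\Q$ is a graded subalgebra of a commutation algebra.
\begin{proof}
Let $d$ bound the degrees of the generators and relations. Take $\Lambda$ to be the enveloping algebra $\cU(\fa)$, with $\Lambda_0=\cU(\fa)_{\le d}$ and $n>d$. Send $x\in\fa_j$, for $j\le d$, to $\sum_sE_{s,s+j}(\<x\>\<1\>^{j-1})$. By Lemma \ref{steinberg}, this respects brackets of total degree at most $d$, so extends to a graded homomorphism $\fa\to\h$. The composite to $\mathfrak{gl}_n(\Lambda)$ sends $x\in\fa_j$ to $x$ times the $j$th power of a cyclic permutation matrix. It is therefore injective in each degree.
\end{proof}
\end{lemma}

Let $\fu$ be the Lie algebra of strictly upper triangular matrices $(a_{ij})_{0\le i<j}$ over $\Q$ with finitely many non-zero entries. Grade it by giving the $(i,i+1)$ entry degree $2i+2$. Each graded piece is finite-dimensional.

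\begin{lemma}\label{ut}
$\fu$ is a graded subalgebra of a commutation algebra.
\begin{proof}
Take $\Lambda=\Q\<x,y\>/(xy-1)$, $f=1-yx$, and let $\Lambda_0$ be spanned by $1,x,y,f$. The $y^ifx^j$ are linearly independent matrix units. In $B$, the element $\<1\>$ is central, $\<x\>\<y\>=\<1\>^2$, and $\<x\>\<f\>=\<f\>\<y\>=0$. Hence the elements $b_i=\<y\>^i\<f\>\<x\>^{i+1}$ satisfy $b_ib_j=0$ unless $j=i+1$.

Put $\xi_i=E_{i,i+1}(b_i)$, reading the subscripts of $E$ modulo $n$. By Lemma \ref{steinberg}, $[\xi_i,\xi_j]=0$ for $|i-j|\ge2$, and $[\xi_i,\xi_{i+1}]$ commutes with $\xi_i$ and $\xi_{i+1}$. These are Serre's defining relations for $\fu$. The resulting map $\fu\to\h\to\mathfrak{gl}_n(\Lambda)$ sends the $(i,j)$ basis element to a matrix whose only non-zero entry is $y^ifx^j$, so is injective.
\end{proof}
\end{lemma}

\subsection{Block presentations}

\begin{definition}\label{blocks}
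A block system is a finite set $I$ with a family of subsets, called blocks. Each block is either \emph{additive}, of size $2$ or $3$, or \emph{commuting}, of size $2$. Its Lie algebra has generators $m_i$ ($i\in I$), with the relation $\sum_{i\in\beta}m_i=0$ for each additive block $\beta$, and $[m_i,m_j]=0$ for each commuting block $\{i,j\}$. Call two distinct elements adjacent if they share a block. We require that:
\begin{enumerate}
\item two blocks have at most one element in common, and no element outside a block is adjacent to two of its elements;
\item each element lies in at most one commuting block;
\item each $m_i$ is non-zero.
\end{enumerate}
A realisation over $\bF_q$ is a family of distinct points $v_i$ in the projectivisation of the symplectic space $\bF_q^6$, such that each block is collinear, and distinct $v_i,v_j$ are orthogonal precisely when $i,j$ are adjacent.
\end{definition}

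\begin{lemma}\label{realise}
Every commutation algebra is the Lie algebra of a block system which has a realisation over $\bF_q$ for all large $q$.
\begin{proof}
Write $M=\Q^r$, and scale the relations $[a,b]$ so that $a,b$ are non-zero integral vectors. Call the non-zero integral vectors in a large cube $[-c,c]^r$ the \emph{variables}. All linear relations among them follow from the relations $a+b=0$ and $a+b+b'=0$ which they satisfy (allowing repeated terms), since these express each variable in terms of the standard basis.

For each of these linear relations, and each relation $[a,b]=0$, create a block of the appropriate kind, with one new element (a \emph{port}) for each term. For each port, create a further element (a \emph{link}), and additive blocks $\{\text{port},\text{link}\}$ and $\{\text{link},\text{variable}\}$. These equate the port with its variable, so we obtain a block system with the right Lie algebra.

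To realise it, recall that fewer than $q$ proper affine subspaces cannot cover a vector space over $\bF_q$. First choose the variables and the blocks of ports successively, so that no two points are orthogonal and no three collinear, except within a block. For a block we choose $a$, then $b\in a^\perp$, and use $a,b$ and if necessary $a+b$; at each stage only boundedly many proper affine subspaces are excluded. Then choose each link orthogonal to its port and variable, not orthogonal to any other point already chosen, and off all the lines joining a port to its variable. This is possible because no third point lies on such a line.
\end{proof}
\end{lemma}

\subsection{Angles between relations}

For subspaces $A,A'$ of a Hermitian space, write $P_A$ for the orthogonal projection onto $A$, and $\cos(A,A')=\|P_AP_{A'}\|$.

Let $V$ be a finite-dimensional Hermitian space, and $R\subset V\ten V$. Put $R_3=(R\ten V)\cap(V\ten R)$ and $\cU=T(V)/(R)$. For a right $\cU$-module $F$, multiplying the first tensor factor into $F$ gives a complex
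$$
F\ten R_3\xrightarrow{\pd}F\ten R\xrightarrow{\pd}F\ten V.
$$

\begin{definition}
Say that $(V,R)$ is well separated if the orthogonal complements of $R_3$ in $R\ten V$ and in $V\ten R$ have cosine at most $1/4$.
\end{definition}

The first step of the following proof is the standard spectral gap estimate for spin chains (\cite{Kn}, \cite{FNW}).

\begin{lemma}\label{exact}
Assume that $(V,R)$ is well separated. Take $W\subset V$ and $R'\subset R\cap(W\ten W)$ such that $\|(1\ten P_W)\rho\|\le\frac12\|\rho\|$ for all $\rho\in R$ orthogonal to $R'$. If $F$ is free, and $\xi\in F\ten R$ has $\pd\xi\in F\ten W$, then
$$
\xi\in\pd(F\ten R_3)+F\ten R'.
$$
\begin{proof}
Let $p_j$ be the projection onto $R$ in positions $j,j+1$ of a tensor power of $V$, and $H_m=p_1+\dots+p_m$. The non-zero eigenvalues of $p_j+p_{j+1}$ are at least $3/4$, so $p_jp_{j+1}+p_{j+1}p_j\ge-\frac14(p_j+p_{j+1})$. The remaining pairs commute, so $H_m^2\ge\frac12H_m$. Identify $\cU_{m+1}$ with $\ker H_m\subset V^{\ten(m+1)}$, and let $\pi_{m+1}$ be the projection onto it. Then $1-\pi_{m+1}\le2H_m$.

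We may assume that $F=\cU$, and that $\xi\in\cU_m\ten R\subset V^{\ten(m+2)}$ is orthogonal both to $\cU_m\ten R'$ and to $\pd(\cU_{m-1}\ten R_3)=\pi_m(V^{\ten(m-1)}\ten R_3)$. Since $\pi_m\xi=\xi$, it is orthogonal to $V^{\ten(m-1)}\ten R_3$, and so $\|p_m\xi\|\le\frac14\|\xi\|$. Now $\pd\xi=\pi_{m+1}\xi$, giving
$$
\|\xi-\pd\xi\|^2\le2\<\xi,H_m\xi\>=2\|p_m\xi\|^2\le\tfrac18\|\xi\|^2
$$
(for $m=0$ we simply have $\pd\xi=\xi$). With $P_W$ acting in the last position, $\pd\xi=P_W\pd\xi=\pi_{m+1}P_W\xi$ has norm at most $\frac12\|\xi\|$. As $\frac12+\frac1{\sqrt8}<1$, this forces $\xi=0$.
\end{proof}
\end{lemma}

\section{A threefold with symplectic symmetry}\label{threefold}

Let $p$ be odd, $k=\bar{\bF}_p$, and $q=p^e\ge100$. Fix $l\ne p$ and an isomorphism $\bar{\Q}_l\cong\Cx$. Unless otherwise stated, cohomology has coefficients in this field, and homology is its dual. Tate twists are trivialised.

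\subsection{Construction}

Let $Y$ be the variety of pairs $(x,z)$, for $x\in\bA^3$ a column vector and $z$ a symmetric $3\times3$ matrix, satisfying
$$
z^{(q)}-z=xx^{T}.
$$
Here $z^{(q)}$ is obtained by raising each entry to the $q$th power. The map $Y\to\bA^3$ is a torsor under the additive group $G$ of symmetric matrices over $\bF_q$. We also regard $Q\in G$ as a quadratic form. The function $w_Q=\sum_{j=0}^{e-1}\mathrm{tr}(Qz)^{p^j}$ is additive in $Q$, and satisfies $w_Q^p-w_Q=Q(x)$. For a non-trivial character $\psi$ of $\bF_p$, the isotypic components of $\HH^*(Y)$ under $G$ are therefore
$$
\HH^*(Y)_Q=\HH^*(\bA^3,\cL_\psi(Q)),
$$
where $\cL_\psi$ is the Artin--Schreier sheaf. As $\HH^*(\bA^1,\cL_\psi(s^2))$ is one-dimensional, in degree $1$, the K\"unneth formula shows that
\begin{equation}\label{cohY}
\HH^*(Y)_Q\text{ is one-dimensional, in degree }\mathrm{rank}\,Q.
\end{equation}
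In particular $Y$ is connected. The same holds with $3$ replaced by $1$ or $2$.

In the symplectic space $k^3\oplus k^3$, the Lagrangians transverse to $L_\infty=k^3\oplus0$ are the graphs $\{(zy,y)\}$ of symmetric matrices. The image $Z_0$ of $Y$ in this chart is the closed set where $z^{(q)}-z$ has rank at most $1$, and $Y\to Z_0$ is finite of degree $2$. Let $Z$ be the closure of $Z_0$ in the Lagrangian Grassmannian. Each $L\in Z$ satisfies $\dim (L\cap L^{(q)})\ge2$; compare \cite{RTW} \S5.

\begin{definition}
Let $X$ be the normalisation of $Z$ in $k(Y)$. For an isotropic subspace $\tau\subset\bF_q^6$ of dimension at most $2$, let $D_\tau\subset X$ be the reduced preimage of $\{L:\tau\subset L\}$. We write $D_v$ when $\tau$ is a point $v\in\bP^5(\bF_q)$.
\end{definition}

\begin{lemma}\label{geometry}
\begin{enumerate}
\item The action of $\mathrm{GSp}_6(\bF_q)$ preserves $Z$, and each element lifts to $X$. Denote the finite group of all lifts by $\Gamma$.
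\item $X$ and the $D_\tau$ are smooth, connected and projective, with $D_\tau$ of codimension $\dim\tau$.
\item $D_v$ and $D_w$ are disjoint unless $v\perp w$. If $\dim\tau=2$, the divisors $D_v$ for $v\subset\tau$ meet pairwise in $D_\tau$, where they look \'etale locally like distinct planes through a line in $\bA^3$.
\item $X-Y=\bigcup_{v\subset L_\infty}D_v$.
\end{enumerate}
\begin{proof}
The stabiliser of $L_\infty$ lifts to $Y$ by means of $G$ and the maps
\begin{equation}\label{levi}
(x,z)\mapsto(\lambda gx,\lambda^2gzg^T),\qquad g\in\GL_3(\bF_q),\ \lambda^2\in\bF_q^\times.
\end{equation}
The only other generator needed is $z\mapsto z'=-z^{-1}$. On $Y$ we have $1+x^Tz^{-1}x=\det(z)^{q-1}$, and hence
$$
z'^{(q)}-z'=z^{-1}-(z+xx^T)^{-1}=x'x'^T,\qquad x'=\det(z)^{(1-q)/2}z^{-1}x.
$$
This gives an automorphism of $k(Y)$, proving 1.

Given two Lagrangians, there is an $\bF_q$-rational one transverse to both, since a non-zero polynomial of degree at most $6$ cannot vanish on all of $G$. Thus any two points of $X$ lie in a common $\Gamma$-translate of $Y$, and 2 and 3 can be checked on $Y$. If $\tau$ meets $L_\infty$, then $D_\tau\cap Y$ is empty. Otherwise we may assume that $\tau$ is spanned by the last coordinate vectors of $0\oplus k^3$. Then $D_\tau\cap Y$ is given by the vanishing of the corresponding columns of $z$ and coordinates of $x$. It is a lower-dimensional version of $Y$, and is a connected component of the preimage of a linear subspace of $\bA^3$. This proves 2 and 3.

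For 4, it suffices to show that $K=L\cap L_\infty$ is rational for all $L\in Z$. If not, then $K\not\subset L^{(q)}$ and $K^{(q)}\not\subset L$. The lines $L/(L\cap L^{(q)})$ and $L^{(q)}/(L\cap L^{(q)})$ pair perfectly, so $K$ is not orthogonal to $K^{(q)}$. But both lie in $L_\infty$.
\end{proof}
\end{lemma}

\subsection{The cup product}

Let $\Sigma$ be the set of linear forms $u$ on $k^3$ for which $u^2$ is defined over $\bF_q$. The letter $\ell$ will denote an $\bF_q$-rational line of linear forms. Fix $\omega\in k$ with $\omega^2=-1$.

\begin{definition}
The group $\Or_j(k)$ acts on $j$-tuples of linear forms, preserving their span $\Pi$ and their sum of squares $Q$. Let $A_j$ be the space of functions $f:\Sigma^j\to\Cx$ with
$$
f(g\mathbf{u})=\det(g)f(\mathbf{u})\quad\text{whenever }g\in\Or_j(k)\text{ and }\mathbf{u},g\mathbf{u}\in\Sigma^j.
$$
Put $V=A_1$ and $R=A_2$. Thus $V$ is the space of odd functions on $\Sigma$, and $A_j$ consists of alternating tensors in $V^{\ten j}$. We use the counting inner product.
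\end{definition}

Such a function vanishes at every tuple fixed by a reflection. Witt's theorem gives the following bases, whose elements have disjoint supports and take values $\pm1$ on them.
\begin{enumerate}
\item For $R$, there is an element $r_Q$ for each $Q$ of rank $2$. Up to signs, its support consists of the $q\pm1$ ordered diagonalisations of $Q$. There is also an element $z_\ell$ for each $\ell$, given by $z_\ell(u,\pm\omega u)=\pm1$ for $0\ne u\in\ell$.
\item For $A_3$, there is an element for each $Q$ of rank $3$. There is also an element $\sigma_{\Pi,t}$ for each rational plane $\Pi$ and each non-zero $t\in\Sigma\cap\Pi$ up to sign, supported on the triples with span $\Pi$ and $Q=t^2$. As $\Pi-kt$ is connected, we can normalise it by $\sigma_{\Pi,t}(u,\omega u,t)=1$ for all $u\in(\Sigma\cap\Pi)-kt$.
\end{enumerate}

Let $C$ be the smooth projective model of $t^q-t=s^2$. It has genus $(q-1)/2$, and one point at infinity. A rational generator $u$ of $\ell$ gives a map $(u(x),u^Tzu):Y\to C$, which extends to $X$ since the genus is positive. Let $F_\ell\in\HH^2(X)$ be the class of a fibre.

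\begin{lemma}\label{cup}
There is an isomorphism $\HH_1(X)\cong V$ for which $\Gamma$ acts unitarily, and the dual of the cup product maps $\HH_2(X)$ isomorphically onto $R$. Moreover $F_\ell(r_Q)=0$ and $F_\ell(z_{\ell'})=\gamma\delta_{\ell\ell'}$ for some $\gamma\ne0$. There is a rational number $c>0$ such that, for $v\subset L_\infty=k^3$,
\begin{equation}\label{classD}
c[D_v]=\sum_\ell F_\ell-q\sum_{\ell(v)=0}F_\ell.
\end{equation}
\begin{proof}
Take a generator of the $\psi$-part of $\HH^1$ of the curve $w^p-w=s^2$. For $u\in\Sigma$, let $e_u$ be its pullback along $(u(x),w_{u^2})$. Since $\HH^*(\bA^1,\cL_\psi)=0$, the involution $s\mapsto-s$ negates the generator, so $e_{-u}=-e_u$. By (\ref{cohY}), the $e_u$ for $u\ne0$ form a basis of $\HH^1(Y)$ up to sign. They all come from $C$, so $\HH^1(X)=\HH^1(Y)$, and evaluation on them identifies $\HH_1(X)$ with $V$. The lines $\Cx e_u$ carry distinct characters of $G$, and the maps (\ref{levi}) permute the non-zero $e_u$ transitively. Any $\Gamma$-invariant inner product is therefore a multiple of ours.

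The $D_v$ for $v\subset L_\infty$ are $G$-stable. By (\ref{cohY}) and the Gysin sequence, their classes form a basis of $\HH^2(X)^G$, and $\HH^2(X)_Q$ injects into $\HH^2(Y)_Q$ for $Q\ne0$.

If $u,u'$ are independent, then $e_u\cup e_{u'}$ spans $\HH^2(Y)_{u^2+u'^2}$, and is pulled back from a fixed generator of $\HH^2(\bA^2,\cL_\psi(s^2+s'^2))$. The group $\Or_2(k)$ acts on this line by $\det$, because it is generated by reflections, all conjugate to $s\mapsto-s$. Hence the non-invariant part of $\HH_2(X)$ maps isomorphically onto the span of the $r_Q$.

For $0\ne u\in\ell$, the class $e_u\cup e_{\omega u}$ is a non-zero multiple of $F_\ell$, by Poincar\'e duality on $C$. The multiple is independent of $u$ and $\ell$, since the automorphisms $(s,t)\mapsto(\lambda s,\lambda^2t)$ act trivially on $\HH^2(C)$. It remains to prove (\ref{classD}), for then the $F_\ell$ form a basis of $\HH^2(X)^G$.

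The transvections along any $v$ lift uniquely to a subgroup $G_v\le\Gamma$ of order $q$. This fixes $D_v$ pointwise, as it does so on $Z$ and $p$ is odd. For $v\subset L_\infty$ we have $G_v=\bF_qvv^T\le G$. If $\ell(v)\ne0$, it acts on the corresponding copy of $C$ with $\infty$ as its only fixed point, so $D_v$ maps to $\infty$. Not every boundary divisor maps to $\infty$, since $Y\to C-\{\infty\}$ is not proper. By symmetry under $\GL_3(\bF_q)$, we deduce that $F_\ell=c'\sum_{\ell(v)\ne0}[D_v]$ for a constant $c'>0$. Substituting this into the right hand side of (\ref{classD}) gives $c'q^2[D_v]$.
\end{proof}
\end{lemma}

\subsection{Angles}

\begin{theorem}\label{separated}
$R_3=A_3$, and $(V,R)$ is well separated.
\begin{proof}
Both $R\ten V$ and $V\ten R$ split orthogonally according to the invariants $(\Pi,Q)$ of a triple, so fix these. If $\Pi=\ell$ is a line, the two spaces are $z_\ell\ten V_\ell$ and $V_\ell\ten z_\ell$, where $V_\ell$ consists of the functions supported on $\ell$. The matrix of $z_\ell$ is a multiple of a unitary matrix of size $q-1$, so the cosine is $1/(q-1)$.

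Now assume that $\dim\Pi\ge2$, and let $E$ be the $\bF_q$-space dual to $\Pi$. Consider the isometric embeddings of $(E,Q)$ in non-degenerate ternary quadratic spaces $T/\bF_q$, up to isomorphism. There are three cases in which one exists:
\begin{enumerate}
\item $\dim E=3=\mathrm{rank}\,Q$. Then $T=E$.
\item $\dim E=2$ and $\mathrm{rank}\,Q=1$. There is one embedding, with no automorphisms.
\item $\dim E=2=\mathrm{rank}\,Q$. There are two embeddings, each having one non-trivial automorphism, the reflection in $E$.
\end{enumerate}
A \emph{frame} is an ordered triple $(a,b,c)$ of mutually orthogonal non-isotropic points of $\bP(T)$. Choosing unit vectors $\hat a,\hat b,\hat c\in T\ten k$ on these lines, and pairing them with $E$, gives a triple $\mathbf{u}\in\Sigma^3$ with invariants $(\Pi,Q)$. Conversely, take a triple of non-zero forms with these invariants. Writing its entries as $\sqrt{\alpha_j}u_j$, with $\alpha_j,u_j$ rational, embeds $E$ in the diagonal space $\<\alpha_1,\alpha_2,\alpha_3\>$. Thus, up to signs, each such triple comes from exactly one frame in cases 1 and 2, and from exactly two in case 3.

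Orient each $T\ten k$, so that orthonormal bases have determinant $\pm1$. For $f\in V^{\ten3}$ in our summand, put
$$
\tilde f(a,b,c)=\det(\hat a,\hat b,\hat c)f(\mathbf{u}).
$$
This is independent of the choice of unit vectors, and $f\mapsto\tilde f$ is a constant multiple of an isometry. If $f\in R\ten V$, then $\tilde f=\phi(c)$ depends only on $c$. If $f'\in V\ten R$, then $\tilde f'=\phi'(a)$ depends only on $a$. Extend $\phi$ and $\phi'$ by zero to the isotropic points.

The matrix $O$ of the orthogonality relation on $\bP(T)$ satisfies $O^2=q+J$, where $J$ has all entries $1$. Each non-isotropic point occupies any given position in at least $q-1$ frames. If $\sum\phi=0$ on each $\bP(T)$, we therefore have
$$
|\<\tilde f,\tilde f'\>|=|\<O\phi,\phi'\>|\le\sqrt q\,\|\phi\|\,\|\phi'\|\le\frac{\sqrt q}{q-1}\|\tilde f\|\,\|\tilde f'\|.
$$
In case 3 the reflection negates $\phi$, so this estimate always applies. In cases 1 and 2, it shows that the projection $R\ten V\to V\ten R$ has at most one singular value exceeding $1/4$. That value is $1$, attained on the basis element of $A_3$.
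\end{proof}
\end{theorem}

\begin{definition}
For $\tau$ isotropic of dimension at most $2$, let $W_\tau\subset V$ be the space fixed by all $G_v$ with $v\subset\tau$, and $P_\tau$ the projection onto it. Put $R_\tau=R\cap W_\tau^{\ten2}$ and $R_{3,\tau}=R_3\cap W_\tau^{\ten3}$. Let $\iota_v:R\to\Cx$ be the class of $D_v$, and let $T_v=\iota_v\ten1:R_3\to V$. As $R_3$ is alternating, we also have $T_v=1\ten\iota_v$.
\end{definition}

We may always use $\Gamma$ to move $\tau$ into $L_\infty$. Then $W_\tau$ consists of the functions supported on $\{u:u|_\tau=0\}$, and $R_\tau$, $R_{3,\tau}$ are spanned by subsets of our bases. It follows that:
\begin{itemize}
\item $(W_\tau,R_\tau)$ is well separated;
\item $(P_\tau\ten P_\tau)R=R_\tau$, so the graded Lie algebra $\g_\tau=\<W_\tau\mid R_\tau\>$ is a retract of $\g_0=\<V\mid R\>$;
\item $P_vP_w=P_\tau$, for distinct points $v,w$ of an isotropic plane $\tau$.
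\end{itemize}

\begin{lemma}\label{angles}
\begin{enumerate}
\item If $v\not\perp w$, then $P_vP_wP_v=q^{-1}P_v$.
\item If $\rho\in R$ is orthogonal to $R_\tau$, then $\|(1\ten P_\tau)\rho\|^2\le\|\rho\|^2/(q-1)$.
\end{enumerate}
\begin{proof}
For 1, take $v$ and $w$ to be the third coordinate axes of the two copies of $k^3$. Then $W_v$ consists of the functions supported on $u_3=0$. The image of $\HH_1(D_w\cap Y)$ consists of the odd functions of $(u_1,u_2)$. It lies in $W_w$, and equals it because both have dimension $q^2-1$. Each non-zero $(u_1,u_2)$ has $q$ preimages in $\Sigma$, and the formula follows.

For 2, take $\tau\subset L_\infty$. The operator $1\ten P_\tau$ is then diagonal, so it suffices to consider the basis elements outside $R_\tau$. Any such $z_\ell$ is killed. For such an $r_Q$, the plane $\Pi$ contains at most one line vanishing on $\tau$, and a diagonalisation of $Q$ is determined by the line containing its second entry. So at most one of the $q\pm1$ terms survives.
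\end{proof}
\end{lemma}

Let $\pi_v=q^{-1}\sum_{g\in G_v}g\in\mathrm{End}(\Alb X)\ten\Q$. It acts on $V$ as $P_v$. A $\Gamma$-invariant ample class $\theta$ on $\Alb X$ pulls back to a positive multiple of $\sum F_\ell$, by symmetry. After rescaling $\theta$, equation (\ref{classD}) becomes
\begin{equation}\label{theta}
[D_v]=(\theta-q\,\pi_v^*\theta)|_X,
\end{equation}
and this holds for every $v$, by equivariance.

\begin{lemma}\label{iota}
Let $v\ne w$.
\begin{enumerate}
\item If $v\not\perp w$, then $\iota_w$ vanishes on $R_v$. If $v\perp w$, then $\iota_w|_{R_v}$ is non-zero, and depends only on $v$ and the plane spanned by $v,w$.
\item $T_v(R_3)\subset W_v$, and $T_v:R_{3,v}\to W_v$ is an isomorphism.
\item On $R_{3,v}$, we have $T_w=(1-q)^{-1}P_wT_v$ if $v\perp w$, and $T_w=0$ otherwise.
\end{enumerate}
\begin{proof}
The projections $P_v,P_w$ are self-adjoint for the invariant bilinear form $\theta$. For $\rho\in R_v$, equation (\ref{theta}) thus gives
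$$
\iota_w(\rho)=\theta(\rho)-q\,\theta((P_vP_wP_v\ten1)\rho).
$$
This proves 1, apart from the non-vanishing, and proves the second case of 3.

For the rest, take $v,w\subset L_\infty$. By (\ref{classD}), $\iota_v(r_Q)=0$, and there is a constant $a\ne0$ with $\iota_v(z_\ell)=a$ if $\ell(v)\ne0$, and $\iota_v(z_\ell)=(1-q)a$ if $\ell(v)=0$. The same holds for $w$, giving the non-vanishing. Let $x_t\in V$ take the values $\pm1$ at $\pm t$, and vanish elsewhere. Then
$$
T_v\sigma_{\Pi,t}=\sum_{\ell\subset\Pi,\ t\notin\ell}\iota_v(z_\ell)\,x_t=
\begin{cases}
0&t(v)\ne0,\\
qa\,x_t&t(v)=0,\ \Pi(v)\ne0,\\
q(1-q)a\,x_t&\Pi(v)=0,
\end{cases}
$$
from which 2 and 3 can be read off.
\end{proof}
\end{lemma}

\section{Subgroups of the fundamental group}\label{structure}

Fix a commutation algebra $\h$, with generating space $M$, and a block system for it as in Lemma \ref{realise}. Let $N$ be the number of elements plus the number of blocks. Choose $q\ge100N^2$ for which there is a realisation $(v_i)$. We use the subscript $i$ for $v_i$, and $\beta$ for the isotropic plane spanned by a block $\beta$. By Definition \ref{blocks} and Lemma \ref{geometry}, the curves $D_\beta$ are pairwise disjoint, and $D_\beta$ meets $D_i$ only if $i\in\beta$.

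\subsection{Meridians}

Put $W=\sum_iW_i$, and let $W_i^0$ be the orthogonal complement of $\sum_{\beta\ni i}W_\beta$ in $W_i$.

\begin{lemma}\label{direct}
\begin{enumerate}
\item $W=\bigoplus_iW_i^0\oplus\bigoplus_\beta W_\beta$, and $\sum_iP_i\ge P_W/2N$.
\item Lemma \ref{exact} applies to each of the following quadruples:
$$
\Bigl(V,R;\,W,\sum_iR_i\Bigr),\qquad\Bigl(W_i,R_i;\,\sum_{\beta\ni i}W_\beta,\sum_{\beta\ni i}R_\beta\Bigr),\qquad(W_\beta,R_\beta;\,0,0).
$$
\end{enumerate}
\begin{proof}
If $i,j$ are distinct elements of $\beta$, then $W_i^0$, $W_j^0$ and $W_\beta$ are mutually orthogonal, since $P_iP_j=P_\beta$. In all other cases, two summands lie in spaces $W_i,W_j$ with $v_i\not\perp v_j$, so have cosine at most $q^{-1/2}\le1/10N$. Hence any subfamily of the $N$ summands is independent, and the sum of its projections is at least half the projection onto its span. Each of these projections is bounded by some $P_i$, which proves 1.

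By Lemma \ref{angles}, the square of the norm to be estimated in Lemma \ref{exact} is now at most $2N^2/(q-1)<1/4$ in each case.
\end{proof}
\end{lemma}

Until the end of Section \ref{flat}, we write $\h$ and $M$ for their complexifications, and place $M$ in degree $2$. Define
$$
\mu:R\to M,\qquad\mu(\rho)=\sum_i\iota_i(\rho)m_i,
$$
and let $\g=\<V\mid\ker\mu\>$, a quadratic graded Lie algebra.

Take $\rho\in R_i$. By Lemma \ref{iota}, the other elements of an additive block through $i$ all have the same coefficient in $\mu(\rho)$, so together contribute a multiple of $m_i$. Therefore
\begin{equation}\label{local}
\mu(\rho)\equiv
\begin{cases}
\iota_j(\rho)m_j&\text{if }\{i,j\}\text{ is a commuting block},\\
0&\text{if $i$ lies in no commuting block},
\end{cases}
\pmod{\Cx m_i}.
\end{equation}

\begin{lemma}\label{presentation}
The map $\mu$ is surjective, and the classes $[D_i]$ are linearly independent. The map $M\cong R/\ker\mu\subset\g_2$ extends to a homomorphism $\h\to\g$. This identifies $\g$ with the Lie algebra generated by $\h$ and $V$, subject to
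$$
\rho=\mu(\rho)\quad(\rho\in R),\qquad[m_i,w]=0\quad(i\in I,\ w\in W_i).
$$
\begin{proof}
Identify $R_{3,i}$ with $W_i$ by means of $T_i$. By Lemma \ref{iota}, the map $(T_j):\bigoplus R_{3,i}\to\bigoplus W_j$ differs from the identity by an operator of norm at most $N/(q-1)$. Thus $(T_j):R_3\to\bigoplus W_j$ is surjective. In particular the $\iota_j$ are independent, so $\mu$ is surjective.

It remains to derive the commutation relations in $\cU(\g)$, where $\rho=\mu(\rho)$ holds by definition. Evaluating $\sigma\in R_3$ first as an element of $R\ten V$, and then of $V\ten R$, gives $\sum_i[m_i,T_i\sigma]=0$. By surjectivity, $m_i$ commutes with $W_i$. It then commutes with $\mu(\rho)$ for all $\rho\in R_i$. If $\{i,j\}$ is a commuting block, we choose $\rho\in R_i$ with $\iota_j(\rho)\ne0$, and (\ref{local}) gives $[m_i,m_j]=0$.
\end{proof}
\end{lemma}

\subsection{Injectivity}\label{flat}

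We now degenerate $\g$ to an algebra of which $\h$ is a retract, and show that no dimension is lost.

\begin{theorem}\label{injective}
The map $\h\to\g$ is injective.
\begin{proof}
Let $\cO=\Cx[\eps]_{(\eps)}$ and $B=\cU(\h)\ten\cO$. Let $\cU$ be the graded associative $\cO$-algebra generated by $B$ and $V$, subject to
$$
\rho=\eps\mu(\rho)\quad(\rho\in R),\qquad m_iw=wm_i\quad(w\in W_i),
$$
and put $\bar\cU=\cU/\eps\cU$. Rescaling $M$ identifies the generic fibre with $\cU(\g)\ten\Cx(\eps)$, while $\cU(\h)$ is a retract of $\bar\cU$. A map of finite free $\cO$-modules which is injective modulo $\eps$ is injective. So it suffices to show that each $\cU_n$ is free over $\cO$.

Let $\h_\beta\subset\h$ be generated by the $m_i$ with $i\in\beta$. Now $\bar\cU$ is the enveloping algebra of a Lie algebra which maps to $\h\times\g_0$. Composing with this map shows that $\h$, $\g_0$, $\Cx m_i\times\g_i$ and $\h_\beta\times\g_\beta$ all embed in that Lie algebra. (Here $\g_0,\g_i,\g_\beta$ are the algebras $\g_\tau$ of Section \ref{threefold}.) By the Poincar\'e--Birkhoff--Witt theorem, $\bar\cU$ is a domain, and is a free right module over the enveloping algebra of each of them. In particular, $\bar\cU/\bar\cU m_i$ is free over $\cU(\g_i)$, and $\bar\cU/\bar\cU\h_\beta$ is free over $\cU(\g_\beta)$.

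Write $[i,w]$ for the element $w$ of the $i$th summand of $\bigoplus_iW_i$. The presentation of $\cU$ gives an exact sequence of left modules
$$
\cU\ten\Bigl(R\oplus\bigoplus_iW_i\Bigr)\xrightarrow{d}(\cU\ten V)\oplus(\cU\ten_BB_+)\to\cU_+\to0,
$$
where $B_+,\cU_+$ are the augmentation ideals, and
$$
d(1\ten\rho)=(\pd\rho,\,-\eps\ten\mu(\rho)),\qquad d(1\ten[i,w])=(m_i\ten w,\,-w\ten m_i).
$$
Assume inductively that $\cU$ is $\cO$-free in degrees less than $n$. Lifting a homogeneous basis of $\bar\cU$ over $\cU(\h)$, and using Nakayama's lemma, we see that $\cU$ agrees with a free right $B$-module in those degrees. Hence the middle term is $\cO$-free in degree $n$. To show that $\cU_n$ is torsion-free, it is then enough to lift each element of $\ker(d\bmod\eps)$ to $\ker d$.

The following three kinds of element lie in $\ker d$:
\begin{enumerate}
\item[(a)] $\sum v\ten\rho-\eps\sum_i1\ten[i,T_i\sigma]$, for $\sigma=\sum v\ten\rho\in R_3\subset V\ten R$. Indeed, both terms have image $\eps\sum_i(m_i\ten T_i\sigma,\,-T_i\sigma\ten m_i)$.
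\item[(b)] $m_i\ten\rho-\sum w\ten[i,w']$, for $\rho=\sum w\ten w'\in R_i$. The image of this is $(0,\eps\ten[\mu(\rho),m_i])$, which vanishes by (\ref{local}).
\item[(c)] $\sum_{i\in\beta}a_i\ten[i,w]$, for $w\in W_\beta$ and $a_i\in\cU(\h_\beta)$ with $\sum a_im_i=0$. Here we use that $w$ commutes with the $a_i$.
\end{enumerate}
We will show that their reductions generate $\ker(d\bmod\eps)$ as a left module. An element of this kernel consists of $\xi\in\bar\cU\ten R$ and $\eta_i\in\bar\cU\ten W_i$, satisfying
\begin{equation}\label{syz}
\pd\xi+\sum_i\eta_i\cdot m_i=0\in\bar\cU\ten V,
\end{equation}
where $m_i$ multiplies the factor $\bar\cU$ on the right. We apply Lemma \ref{exact} to the three quadruples of Lemma \ref{direct} in turn.

First, $\pd\xi\in\bar\cU\ten W$. After subtracting multiples of elements (a), we may therefore assume that $\xi=\sum\xi_i$, with $\xi_i\in\bar\cU\ten R_i$.

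Next, the $W_i^0$-component of (\ref{syz}) involves only $\xi_i$ and $\eta_i$. It shows that, modulo $\bar\cU m_i$, the element $\pd\xi_i$ lies in $(\bar\cU/\bar\cU m_i)\ten\sum_{\beta\ni i}W_\beta$. Thus
$$
\xi_i\in\pd(\bar\cU\ten R_{3,i})+\bar\cU m_i\ten R_i+\sum_{\beta\ni i}\bar\cU\ten R_\beta.
$$
Using (a) and (b), we may now assume that $\xi=\sum\xi_\beta$, with $\xi_\beta\in\bar\cU\ten R_\beta$.

The $W_\beta$-component of (\ref{syz}) then shows that $\pd\xi_\beta$ vanishes modulo $\bar\cU\h_\beta$. Hence $\xi_\beta\in\sum_{i\in\beta}\bar\cU m_i\ten R_\beta$, and using (b) we may assume that $\xi=0$.

Finally, (\ref{syz}) reads $\sum\eta_i\cdot m_i=0$. The $W_i^0$-component of $\eta_i$ vanishes, because $\bar\cU$ is a domain and $m_i\ne0$. In a basis of $W_\beta$, the $W_\beta$-components give relations $\sum_{i\in\beta}a_im_i=0$ with $a_i\in\bar\cU$. As $\bar\cU$ is free over $\cU(\h_\beta)$, these are left combinations of relations with coefficients in $\cU(\h_\beta)$. What remains is thus a combination of elements (c).
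\end{proof}
\end{theorem}

\subsection{The surface}

\begin{lemma}\label{contract}
There is a birational morphism $X\to X_1$ to a normal projective variety, which contracts each $D_i$ to a point, and is an isomorphism away from $\bigcup D_i$.
\begin{proof}
The Albanese map of $X$ is finite. Indeed, any curve has a $\Gamma$-translate meeting $Y$, and one of the maps $X\to C$ is non-constant on that translate. Let $A_W\subset\Alb X$ be the sum of the images of the $\pi_i$, so that $\HH_1(A_W)=W$. Take $X_1$ to be the Stein factorisation of $X\to\Alb X/A_W$. Since $G_{v_i}$ fixes $D_i$ pointwise, $\HH_1(D_i)$ maps into $W_i$, and so $D_i$ is contracted.

The polarisation $\theta$ identifies rational divisor classes on $A_W$ with symmetric endomorphisms, and a class is nef if its eigenvalues are non-negative (\cite{Mu} \S21). The $\pi_i$ are symmetric idempotents, so $\sum\pi_i^*\theta-\theta/2N$ corresponds to $\sum\pi_i-1/2N$. It is nef on $A_W$ by Lemma \ref{direct}. A contracted curve $K$ maps into a translate of $A_W$, so (\ref{theta}) gives
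$$
\sum_iD_i\cdot K\le\Bigl(N-\frac q{2N}\Bigr)\theta\cdot K<0.
$$
Therefore $K$ lies in some $D_i$.
\end{proof}
\end{lemma}

Let $\tilde X$ be the blow-up of $X$ along the curves $D_\beta$ for the \emph{additive} blocks $\beta$. Write $E_\beta$ for the exceptional divisors, and $\tilde D_v$ for the strict transforms. The $\tilde D_v$ with $v$ on the line of $\beta$ cut out $q+1$ disjoint sections of $E_\beta\to D_\beta$. So $E_\beta\cong D_\beta\times\bP^1$, with these sections constant.

\begin{lemma}\label{semismall}
There is a birational morphism $\varphi:\tilde X\to X'\subset\bP^r$ whose contracted curves are precisely those in the $\tilde D_i$, together with the curves $D_\beta\times\{\mathrm{pt}\}\subset E_\beta$.
\begin{proof}
For each additive $\beta$, choose a rational point $w_\beta$ on its line, distinct from the $v_i$, and not orthogonal to any $v_j$ with $j\notin\beta$. Each element of $I$ excludes just one point. The divisor $\Delta=\sum\tilde D_{w_\beta}$ is disjoint from all the $\tilde D_i$, and restricts on $E_\beta$ to a single constant section, which we place at $\infty\in\bP^1$.

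The positive-dimensional fibres of $\tilde X\to X_1$ are supported on the connected components of the normal crossings divisor $\bigcup\tilde D_i\cup\bigcup E_\beta$. On this divisor, $\cO(3\Delta)$ is generated by two sections. One is the canonical section $1$. The other is $1$ on each $\tilde D_i$, and on $E_\beta$ is a polynomial of degree exactly $3$ taking the value $1$ at the two or three points corresponding to $i\in\beta$.

In characteristic $p$, semi-ampleness is unaffected by nilpotents. By \cite{CT} Theorem 1.1, a line bundle which is semi-ample on every fibre of a projective morphism of Noetherian $\bF_p$-schemes is relatively semi-ample. Hence $\Delta$ is semi-ample over $X_1$. Adding the pullback of a sufficiently ample divisor on $X_1$ gives a semi-ample divisor, and this defines $\varphi$.
\end{proof}
\end{lemma}

Note that $\mu$ is defined over $\Q_l$, as a map $\HH_2(X,\Q_l)\to M\ten\Q_l$, for every $l\ne p$.

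\begin{theorem}\label{surface}
There is a smooth connected projective surface $S$ with a map to $X$ such that, for all $l\ne p$, we have $\HH_1(S,\Q_l)\cong\HH_1(X,\Q_l)$, and the image of $\HH_2(S,\Q_l)$ in $\HH_2(X,\Q_l)$ is $\ker\mu$.
\begin{proof}
Let $\Xi\subset X'$ be the finite set $\bigcup\varphi(\tilde D_i)$, and $U=\varphi^{-1}(X'-\Xi)$. The divisorial part of $\tilde X-U$ is $\bigcup\tilde D_i$, and $[\tilde D_i]=[D_i]-\sum_{\beta\ni i}[E_\beta]$, the sum being over additive blocks. These classes are independent by Lemma \ref{presentation}. The Gysin sequence gives $\HH^1(U)=\HH^1(X)$, and
$$
\ker(\HH^2(X)\to\HH^2(U))=\Bigl\{\sum c_i[D_i]:\ \sum_{i\in\beta}c_i=0\text{ for all additive }\beta\Bigr\}.
$$
This is the annihilator of $\ker\mu$. It therefore suffices to find $S\to U$ inducing isomorphisms on $\HH^0$ and $\HH^1$, and an injection on $\HH^2$.

The map $U\to X'-\Xi$ is proper, with fibres of dimension at most $1$, and is finite away from a curve in the target. It is thus semismall, and $K=R(\varphi|_U)_*\Q_l[3]$ lies in ${}^pD^{\ge0}(X')$. Take a hyperplane $H$ missing $\Xi$, and put $S_0=\varphi^{-1}(H)\subset U$. Since $X'-H$ is affine, Artin vanishing (\cite{BBD} \S4.1) gives $\HH^j_c(X'-H,K)=0$ for $j<0$. By proper base change, $\HH^j(U)\to\HH^j(S_0)$ is bijective for $j\le1$, and injective for $j=2$.

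As Bertini's theorem may fail for $\varphi$, we argue that $S_0$ is rationally smooth for general $H$. Fix one prime $l$. The universal hyperplane section is a smooth divisor in $\tilde X\times\check{\bP}^r$; let $\jmath$ be the inclusion of its complement. By \cite{De} Th\'eor\`eme 1.9, the formation of $R\jmath_*\Z/l$, and hence of $R\jmath_*\Q_l$, commutes with base change over a dense open subset of $\check{\bP}^r$. For $H$ in this subset, the inclusion $\imath:S_0\to\tilde X$ therefore satisfies $\imath^!\Q_l\cong\Q_l[-2]$. So $\Q_l[2]$ is self-dual on $S_0$, and is its intersection complex.

Let $\nu:S\to(S_0)_{\mathrm{red}}$ be a projective resolution. By the decomposition theorem \cite{BBD}, $R\nu_*\Q_l$ is the sum of $\Q_l$ and a skyscraper sheaf in degree $2$. The fibres of $\nu$ are thus connected, with vanishing $\HH^1$. As they have dimension at most $1$, this property is independent of $l$. For every $l\ne p$, the Leray spectral sequence now shows that $\HH^j(S_0)\to\HH^j(S)$ is bijective for $j\le1$, and injective for $j=2$.
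\end{proof}
\end{theorem}

\subsection{The embedding theorems}

For $S$ smooth, connected and proper over $\bar{\bF}_p$, write $\cL(\pi_1(S),\Q_l)$ for the Lie algebra of the pro-unipotent group $\pi_1(S)\ten\Q_l$. By \cite{Pr} \S3.2, it is the completion of the graded Lie algebra
$$
\g_l(S)=\bigl\<\,\HH_1(S,\Q_l)\ \big|\ \text{image of }\HH_2(S,\Q_l)\to\textstyle\bigwedge^2\HH_1(S,\Q_l)\,\bigr\>,
$$
the map being dual to the cup product.

\begin{theorem}\label{main}
Let $p$ be odd, and $\h$ a commutation algebra. There is a smooth connected projective surface $S/\bar{\bF}_p$ such that, for every $l\ne p$, there is an injective homomorphism $\h\ten\Q_l\to\g_l(S)$ which doubles degrees. The completion of $\h\ten\Q_l$ is thus a closed subalgebra of $\cL(\pi_1(S),\Q_l)$.
\begin{proof}
Take $S$ as in Theorem \ref{surface}, so that $\g_l(S)\ten\Cx=\g$. The linear map $M\ten\Q_l\cong\HH_2(X,\Q_l)/\ker\mu\to\g_l(S)_2$ extends to an injective homomorphism over $\Cx$, by Lemma \ref{presentation} and Theorem \ref{injective}. It therefore does so over $\Q_l$. The completions are the products of the graded pieces.
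\end{proof}
\end{theorem}

\begin{corollary}\label{higman}
Let $p$ be odd, and $\fa$ a finitely presented positively graded Lie algebra over $\Q$. There is a smooth connected projective surface $S/\bar{\bF}_p$ such that $\fa\ten\Q_l$ embeds in $\g_l(S)$, with degrees doubled, for every $l\ne p$.
\begin{proof}
Combine Lemma \ref{fp} with Theorem \ref{main}.
\end{proof}
\end{corollary}

\begin{corollary}\label{universal}
For each odd $p$, there is a smooth connected projective surface $S/\bar{\bF}_p$ with the following property. For every $l\ne p$, every inverse limit of a sequence of unipotent algebraic groups over $\Q_l$ is isomorphic to a closed subgroup of $\pi_1(S)\ten\Q_l$.
\begin{proof}
Apply Theorem \ref{main} to the algebra of Lemma \ref{ut}. The completion of $\fu\ten\Q_l$ consists of all strictly upper triangular matrices $(a_{ij})_{0\le i<j}$, so $\pi_1(S)\ten\Q_l$ contains the group of all infinite upper unitriangular matrices. Each unipotent algebraic group embeds in a group of finite unitriangular matrices. Hence any countable product of unipotent groups embeds block diagonally, and an inverse limit is closed in the corresponding product.
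\end{proof}
\end{corollary}

\begin{remarks}
\begin{enumerate}
\item Corollary \ref{universal} applies to every finitely generated pro-unipotent group. Consequently, a property which passes to closed subgroups, and holds for the pro-$l$-unipotent fundamental groups of all smooth projective surfaces over $\bar{\bF}_p$, holds for all finitely generated pro-unipotent groups over $\Q_l$.
\item The threefold $X$ is built from Artin--Schreier covers attached to quadratic forms, so the argument is confined to odd characteristic. It does not decide whether the same statements hold in characteristic $2$, or over the complex numbers.
\end{enumerate}
\end{remarks}

\end{document}
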